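# Adjusted empirical likelihood with minimax-optimal precision for mixing time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence regions for weakly dependent time series tend to have much less accurate coverage than their counterparts for independent data. We determine how small the coverage error can be made when only a moment bound and a mixing rate are assumed. Suppose the $p$th moment is bounded and the $\beta$-mixing coefficients are $O(j^{-r})$, where $2/p+1/r<1$, and let $s=(pr-p-2r)/\{2(p+r)\}$. Among procedures that are nearly as efficient as the $z$-test with known long-run variance, the minimax coverage error has exact order $n^{-s}$ for one-sided bounds and $n^{-2s}$ for two-sided regions. Both rates are attained by procedures built on the adjusted empirical likelihood of a fixed number of blocks. The level of adjustment is chosen to cancel the Edgeworth expansion up to a prescribed order. No Cramér condition is required, and the same rates are attained for smooth functions of means.

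## 1. Introduction

In econometrics, finance and simulation, parameters are often defined by estimating equations whose terms are serially dependent. Confidence regions can be obtained from kernel variance estimators, batch means, the block bootstrap or the blockwise empirical likelihood (EL). With independent data, the EL [Owen (1988)] has coverage error $O(n^{-2})$ after a Bartlett correction [DiCiccio, Hall and Romano (1991)]. The rates known under dependence are slower. The Bartlett-corrected blockwise EL has error $O(n^{-5/6})$ under exponential mixing and a conditional Cramér condition [Kitamura (1997)], and an adjusted version is also Bartlett correctable [Wang and Polonik (2019)]. Fixed-bandwidth tests have error $O(n^{-1}\log n)$ or $O(n^{-1})$ for Gaussian series [Jansson (2004) and Sun, Phillips and Jin (2008)]. The block bootstrap is less accurate than the bootstrap for independent data, and better rates have relied on structure such as the Markov property [Hall and Horowitz (1996), Härdle, Horowitz and Kreiss (2003) and Horowitz (2003)]. All these results concern particular methods. Hall and Jing (1995) studied the best uniform coverage error for independent data. To our knowledge, its order has not been determined for mixing sequences.

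We solve this problem with an idea of Liu and Chen (2010). The adjusted empirical likelihood (AEL) of Chen, Variyath and Abraham (2008) appends a pseudo-observation so that the likelihood always exists. Liu and Chen showed that the size of the pseudo-observation can also be tuned to remove the leading coverage error, and that a second pseudo-observation permits corrections of either sign. We apply this device to a *fixed* number of blocks. The level of adjustment is then able to remove any given finite set of Edgeworth terms exactly, because this amounts to finitely many equations under the normal distribution. What remains is caused by rare long excursions of the series. We bound this remainder and prove that no nearly efficient procedure has a smaller order of error. The upper and lower bounds agree without logarithmic factors, for all polynomial mixing rates and moment orders covered by the central limit theorem of Ibragimov (1962).

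Several other ideas are borrowed. He and Lam (2021) obtained coverage expansions for a fixed number of batches by integrating products of Edgeworth expansions, and they separated dependent batches by gaps. Expansions for smooth test functions under polynomial mixing were given by Liu and Austern (2023). We need a remainder of a specific order and prove our own version, using an inequality of Rio (2017) and a peeling argument in the manner of Tikhomirov (1980). Sign-change tests on a fixed number of groups were studied by Canay, Romano and Shaikh (2017), and a coverage error that is quadratic in the asymmetry appears in Kuchibhotla, Balakrishnan and Wasserman (2024). Our results concern rates. The required number of blocks is not explicit, and we do not study finite-sample performance.

## 2. The model and the coverage error

### 2.1. The model

Let $X_1,\ldots,X_n$ be part of a strictly stationary sequence, and let $\theta_0$ satisfy $Eg(X_t;\theta_0)=0$ for a $q$-dimensional function $g$. Write $g_t=g(X_t;\theta_0)$. The mixing coefficient $\beta(j)$ is the total variation distance between the joint law of $(g_t)_{t\le0}$ and $(g_t)_{t\ge j}$ and the product of their laws. Let $\mathcal P=\mathcal P(p,r,A)$ be the class of laws of $(g_t)$ such that

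$$
Eg_0=0,\qquad E|g_0|^p\le A,\qquad \beta(j)\le Aj^{-r}\ \ (j\ge1),\qquad \Sigma=\sum_{j\in\mathbb Z}Eg_0g_j^T\ge A^{-1}I. \tag{1}
$$

Throughout, $p$ and $r$ are finite and positive, and $2/p+1/r<1$. We put

$$
s=\frac{pr-p-2r}{2(p+r)},\qquad \gamma=2s+2=\frac{p(r+1)}{p+r}. \tag{2}
$$

Then $0<2s<r-1$. The letter $Z$ denotes a standard normal vector in $\mathbb R^q$.

### 2.2. Coverage error and efficiency

A *procedure* is a sequence of rules $T_n(g_1,\ldots,g_n)\in\{0,1\}$, possibly randomized. Its confidence set consists of the $\theta$ for which $T_n\{g(X_1;\theta),\ldots,g(X_n;\theta)\}=1$. For a fixed $\alpha\in(0,1/2)$, its coverage error is

$$
e_n(T)=\sup_{P\in\mathcal P}|E_PT_n-(1-\alpha)|.
$$

A rule that ignores the data can have zero error, so a requirement on power is needed. Let $\Sigma=L_\Sigma L_\Sigma^T$ be the Cholesky factorization and put $G^*=n^{-1/2}\sum_tL_\Sigma^{-1}g_t$. If $\Sigma$ were known, one would use the benchmark

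$$
T_n^*=I(G^*\le z_\alpha)\quad(\text{one-sided},\ q=1),\qquad T_n^*=I(|G^*|^2\le c_\alpha)\quad(\text{two-sided}).
$$

Here $z_\alpha$ and $c_\alpha$ are the upper $\alpha$ quantiles of $N(0,1)$ and $\chi^2_q$. We call a procedure *$\delta$-efficient* if

$$
\limsup_{n\to\infty}\ \sup_{P\in\mathcal P}\ \sup_{|h|\le1/\delta}\operatorname{pr}\{T_n\ne T_n^*\text{ on the data }g_t+n^{-1/2}h\}\le\delta. \tag{3}
$$

Such a procedure has local power within $\delta$ of the benchmark on this range of $h$.

## 3. The AEL and the optimal precision

### 3.1. The adjusted blockwise empirical likelihood

Fix an integer $N>q$. Put $\ell=\lfloor n/N^2\rfloor$, $M=\lfloor n/N\rfloor-\ell$ and $\tau=N^{-1/2}$. We use $N$ blocks of length $M$, each followed by a gap of length $\ell$, and define

$$
Y_i=M^{-1/2}\sum_{t=1}^Mg(X_{(i-1)(M+\ell)+t};\theta)+\tau\xi_i,\qquad i=1,\ldots,N. \tag{4}
$$

The $\xi_i$ are standard normal vectors, independent of each other and of the data. They take the place of a Cramér condition. Corollary 1 shows that external randomization can be avoided.

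Let $\bar Y$ be the mean of the $Y_i$. For a real number $a$ with positive and negative parts $a^+$ and $a^-$, add the pseudo-observations

$$
Y_{N+1}=-(1+a^+)\bar Y,\qquad Y_{N+2}=(1+a^-)\bar Y.
$$

The AEL ratio statistic, in its primal and dual forms, is

$$
\begin{aligned}
R(a)&=-2\log\sup\Big\{\prod_{i=1}^{N+2}(N+2)w_i:\ w_i\ge0,\ \sum w_i=1,\ \sum w_iY_i=0\Big\}\\
&=2\sup_\lambda\sum_{i=1}^{N+2}\log(1+\lambda^TY_i),
\end{aligned}\tag{5}
$$

where $\log x=-\infty$ for $x\le0$.

The level $a$ will depend on the shape of the sample. Let $\hat L$ be the Cholesky factor of $N^{-1}\sum_{i\le N}(Y_i-\bar Y)(Y_i-\bar Y)^T$, and put $V=\sqrt N\hat L^{-1}\bar Y$. Define the Hermite polynomials in any dimension by $\exp(x^Tz-|x|^2/2)=\sum_\nu x^\nu H_\nu(z)/\nu!$, and let $\bar H_\nu=H_\nu/\sqrt{\nu!}$. For an integer $D\ge3$, set

$$
\mathcal I=\{\nu\in\mathbb N_0^q:3\le|\nu|\le D\},\qquad \hat G_\nu=N^{-1/2}\sum_{i=1}^N\bar H_\nu\{\hat L^{-1}(Y_i-\bar Y)\},\qquad \hat G=(\hat G_\nu)_{\nu\in\mathcal I}.
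$$

For an integer $k\ge1$ and a vector $\mathbf t=(t_\omega)$ indexed by $\omega\in\mathbb N_0^{\mathcal I}$ with $|\omega|\le k$, the level of adjustment is

$$
a_{\mathbf t}=Nu_{\mathbf t}(\hat G),\qquad u_{\mathbf t}(x)=(1+|x|^2)^{-k}\sum_{|\omega|\le k}t_\omega H_\omega(x). \tag{6}
$$

The level of Liu and Chen (2010) is a polynomial in the standardized third and fourth moments. Formula (6) admits higher moments and damps the polynomial so that it is bounded.

The statistics $V$, $\hat G$ and $R(a_{\mathbf t})$ are *invariant*: they do not change when every $Y_i$ is multiplied by the same lower triangular matrix with positive diagonal.

### 3.2. AEL with optimal precision

**Theorem 1.** *There are $D$ and $k$, depending only on $(p,r)$, with the following property. For every sufficiently large fixed $N$, there are vectors $\mathbf t$ and $\mathbf t'$, depending only on $(N,D,k,q,\alpha)$, such that the two-sided procedure*

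$$
T_n=I\{R(a_{\mathbf t})\le c_\alpha\}
$$

*and, when $q=1$, the one-sided procedure*

$$
T_n=1-I\{V>0,\ R(a_{\mathbf t'})>z_\alpha^2\}
$$

*satisfy $e_n(T)=O(n^{-s})$. Given $\delta>0$, both are $\delta$-efficient when $N$ is large enough.*

In the two-sided problem the error can be squared by combining several AEL statistics. By a *cone* we mean a Borel set that is closed under positive scaling and has positive Lebesgue measure and a null boundary. Take a finite partition of $\mathbb R^q\setminus\{0\}$ into cones that is preserved by $\mathcal K\mapsto-\mathcal K$. Choose unit vectors $v_{\mathcal K}\in\mathcal K$ with $v_{-\mathcal K}=-v_{\mathcal K}$, and thresholds $0=c_0<c_1<\cdots<c_{l_0}$. Define the nested events

$$
E_{\mathcal K,0}=\{V\in\mathcal K\},\qquad E_{\mathcal K,l}=E_{\mathcal K,l-1}\cap\{R(a_{\mathbf t(\mathcal K,l)})>c_l\}. \tag{7}
$$

Put $W=\sqrt{c_l}\,v_{\mathcal K}$, where $\mathcal K$ contains $V$ and $l$ is the largest index for which $E_{\mathcal K,l}$ occurs. Thus $W$ is a rounded signed root of the AEL ratio.

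Split the sample into $J$ consecutive groups of size $\lfloor n/J\rfloor$. Apply this construction within each group to obtain $W_1,\ldots,W_J$. With $\upsilon$ an independent uniform variable on $(0,1)$, let

$$
\hat p=2^{-J}\sum_{\sigma\in\{-1,1\}^J}\Big[I\Big\{\Big|\sum\sigma_jW_j\Big|>\Big|\sum W_j\Big|\Big\}+\upsilon I\Big\{\Big|\sum\sigma_jW_j\Big|=\Big|\sum W_j\Big|\Big\}\Big]. \tag{8}
$$

**Theorem 2.** *Let $D$ and $k$ be as in Theorem 1. For every $\delta>0$, the partition, the thresholds, $J$, $N$ and the vectors $\mathbf t(\mathcal K,l)$ can be chosen, independently of $n$ and $P$, so that the two-sided procedure $T_n=I(\hat p>\alpha)$ is $\delta$-efficient and satisfies $e_n(T)=O(n^{-2s})$.*

The one-sided rate in Theorem 1 and the two-sided rate in Theorem 2 cannot be improved.

**Theorem 3.** *Suppose $A>E|Z|^p$. There are $\delta_0>0$ and $c_*>0$ such that every $\delta_0$-efficient procedure, randomized or not, satisfies*

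$$
\liminf_{n\to\infty}n^se_n(T)\ge c_*\quad(\text{one-sided}),\qquad \liminf_{n\to\infty}n^{2s}e_n(T)\ge c_*\quad(\text{two-sided}).
$$

**Corollary 1.** *Let $A>E|Z|^p$ and $0<\delta\le\delta_0$. The smallest order of coverage error among $\delta$-efficient procedures is exactly $n^{-s}$ in the one-sided problem and $n^{-2s}$ in the two-sided problem. It is attained by nonrandomized procedures. Moreover, for any $b_n\to\infty$ there are nonrandomized procedures that are $\delta$-efficient for all $\delta>0$ and have errors $O(b_nn^{-s})$ and $O(b_nn^{-2s})$, respectively.*

The proofs are given in the Appendix.

### 3.3. Determination of the level of adjustment

The vector $\mathbf t$ is found under the normal model. Let $Z_1,\ldots,Z_N$ be independent standard normal vectors, and define polynomials $P_\omega$ by

$$
\prod_{i=1}^N\Big\{1+N^{-1/2}\sum_{\nu\in\mathcal I}x_\nu\bar H_\nu(Z_i)\Big\}=\sum_\omega\frac{x^\omega}{\omega!}P_\omega(Z_1,\ldots,Z_N). \tag{9}
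$$

The rejection events in Theorem 1 and the events in (7) with $l\ge1$ all have the form $E_N=B_N\cap\{R(a_{\mathbf t})>c\}$. Each has an associated cone $\mathcal K$, which in Theorem 1 is $\mathbb R^q$ or $(0,\infty)$. We choose $\mathbf t$ so that, when $Y_i=Z_i$,

$$
\operatorname{pr}(E_N)=\operatorname{pr}(Z\in\mathcal K,\ |Z|^2>c),\qquad E\{I(E_N)P_\omega\}=0\quad(1\le|\omega|\le k). \tag{10}
$$

There are as many equations as unknowns, and Lemma 3 shows that a solution exists for all large $N$. The equations involve neither $n$ nor the population, so they need to be solved only once.

The values of $D$ and $k$ in the proof are bounded when $(p,r)$ ranges over a compact subset of $\{2/p+1/r<1\}$, and larger values may be used. Hence one procedure attains the optimal rate simultaneously for all $(p,r)$ in such a set.

## 4. Applications

### 4.1. The mean of a stationary series

Let $g(x;\theta)=x-\theta$. Then $Y_i-\bar Y$ and $a_{\mathbf t}$ do not depend on $\theta$. By Lemma 2(i), the two-sided region of Theorem 1 is star-shaped, and the one-sided procedure gives a lower confidence bound. We make no claim about the shape of the sets in Theorem 2 and Corollary 1.

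Table 1 lists some optimal rates. By (2), $s\ge\sigma$ if and only if $(2+2\sigma)/p+(1+2\sigma)/r\le1$. Therefore a nearly efficient two-sided region can have uniform error $O(n^{-1})$ exactly when $3/p+2/r\le1$. The Bartlett rate $O(n^{-2})$ is attainable exactly when $4/p+3/r\le1$.

**Table 1.** Exact order of the minimax coverage error

| $(p,r)$ | $(4,4)$ | $(6,4)$ | $(8,6)$ | $(12,10)$ |
|---|---|---|---|---|
| One-sided | $n^{-1/4}$ | $n^{-1/2}$ | $n^{-1}$ | $n^{-2}$ |
| Two-sided | $n^{-1/2}$ | $n^{-1}$ | $n^{-2}$ | $n^{-4}$ |

### 4.2. Smooth functions of means and regression

Let $\theta_0=\psi(\mu)\in\mathbb R^q$, where $\mu=EX_t$ may have dimension larger than $q$. A block estimator of $\theta_0$ is biased, and (10) does not remove a bias. We therefore use a sample-split Taylor estimator of the kind studied by Koltchinskii and Li (2023).

Put $k_0=\lceil2s\rceil+1$. The *perturbed mean* of $m$ observations is their average plus $\tau m^{-1/2}$ times a fresh standard normal vector. Let $\tilde\mu$ be the perturbed mean of block $i$. Cut the following gap into $2k_0+3$ stretches of equal length, discarding any remainder. Let $\tilde\mu_0,\ldots,\tilde\mu_{k_0}$ be the perturbed means of the even-numbered stretches. Define

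$$
\tilde\theta_i=\psi(\tilde\mu_0)+\psi'(\tilde\mu_0)(\tilde\mu-\tilde\mu_0)+\sum_{j=2}^{k_0}\frac1{j!}\psi^{(j)}(\tilde\mu_0)[\tilde\mu_1-\tilde\mu_0,\ldots,\tilde\mu_j-\tilde\mu_0],
$$

and replace (4) by $Y_i=\sqrt M(\tilde\theta_i-\theta)+\tau\xi_i$.

**Theorem 4.** *Let $\psi$ have bounded continuous derivatives of orders $1,\ldots,k_0+1$. Then Theorems 1 and 2 hold for these $Y_i$, uniformly over all laws for which $X_t-\mu$ satisfies the moment and mixing conditions in (1) and $g_t=\psi'(\mu)(X_t-\mu)$ has long-run covariance at least $A^{-1}I$. In (3), the procedure is evaluated at $\theta=\theta_0-n^{-1/2}h$ and the benchmark at $g_t+n^{-1/2}h$.*

If $\psi$ is smooth only on an open set and $\mu$ ranges over a compact subset, we first multiply $\psi$ by a smooth cutoff. Theorem 4 then covers autocorrelations, and any subvector of the coefficient $(Exx^T)^{-1}Exy$ in a regression with heteroskedastic and serially dependent errors.

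## Appendix

Constants may depend on $p,r,q,A$ and on the fixed design of the procedure, but never on $n$ or $P$. We use three known facts.

First, if $m_0$ stretches of the series are separated by gaps of length at least $\ell$, their joint law is within $m_0\beta(\ell)$ of the product of their laws in total variation. This follows from the definition by induction.

Second, the strong mixing coefficients are at most $\beta(j)$, so the inequality of Davydov (1968) gives $|Eg_0g_j^T|\le C\beta(j)^{1-2/p}(E|g_0|^p)^{2/p}$. Since $r(1-2/p)>1$, we obtain, with $\zeta_0=\min\{1/2,\ r(1-2/p)-1\}$,

$$
E\Big|\sum_{t\in\mathcal T}g_t\Big|^2\le C|\mathcal T|\ \text{ for every finite }\mathcal T,\qquad \operatorname{var}\Big(\sum_{t=1}^mg_t\Big)=m\Sigma+O(m^{1-\zeta_0}). \tag{11}
$$

Likewise, sums over adjacent stretches of length at most $m+1$ have covariance $O(m^{1-\zeta_0})$.

Third, consider centered real variables with sum $S_m$, upper quantile function $Q$ of the absolute values and inverse strong mixing rate $\alpha^{-1}$. Let $v_m$ be the sum of the absolute covariances over all pairs of indices. Theorem 6.2 of Rio (2017) states that for $y>0$ and $j\ge1$,

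$$
\operatorname{pr}(|S_m|\ge4y)\le4\{1+y^2/(jv_m)\}^{-j/2}+4my^{-1}\int_0^{H(y/j)}Q(u)\,du,
$$

where $H$ is the generalized inverse of $u\mapsto\alpha^{-1}(u)Q(u)$. For each coordinate of $g_t$ we have $Q(u)\le Cu^{-1/p}$, $\alpha^{-1}(u)\le Cu^{-1/r}$ and $v_m\le Cm$. Thus $H(y)\le Cy^{-pr/(p+r)}$, and for every $j\ge1$,

$$
\operatorname{pr}\Big(\Big|\sum_{t=1}^mg_t\Big|>y\Big)\le C_j\{(m/y^2)^j+my^{-\gamma}\}. \tag{12}
$$

**Lemma 1.** *There are $D\ge3$ and $\zeta>0$, depending only on $(p,r)$, with the following property. Fix $\tau>0$ and let $Y=M^{-1/2}\sum_{t=1}^Mg_t+\tau\xi$. For large $M$ there are a matrix $\Omega=\Sigma+\tau^2I+O(M^{-\zeta})$, with Cholesky factor $L$, and numbers $\kappa_\nu=O(M^{-\zeta})$ such that*

$$
\sup_{|F|\le1}\Big|EF(L^{-1}Y)-EF(Z)\Big\{1+\sum_{\nu\in\mathcal I}\kappa_\nu\bar H_\nu(Z)\Big\}\Big|=O(M^{-s}).
$$

*The supremum is over measurable $F$. The lower bound on $\Sigma$ in (1) is not needed.*

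**Proof.** *Step 1: truncation.* Put

$$
\varepsilon=M^{-s},\qquad d=\lceil4s\rceil+3,\qquad \zeta=\min\Big\{\frac18,\ \frac s{1+\gamma},\ \frac{\zeta_0p}{2(p+r)}\Big\}.
$$

Cut the block into $K=\lceil M^{1-p/(2p+2r)}\rceil$ pieces of length $m=\lfloor M/K\rfloor$ or $m+1$. Then $K\ge M^{1/2}$ and $m^{r+1}\asymp M^{\gamma/2}$. Consequently,

$$
\beta(m)\le C\varepsilon/K,\qquad mM^{-\gamma/2}\le C\varepsilon/K,\qquad K^{-d/2}\le\varepsilon/K,\qquad d>\gamma.
$$

Let $U_j^\circ$ be the sum over piece $j$ divided by $\sqrt M$. By (12), for every $i\ge1$,

$$
\operatorname{pr}(|U_j^\circ|>x)\le C_i\{(Kx^2)^{-i}+\varepsilon K^{-1}x^{-\gamma}\}. \tag{13}
$$

Let $U_j$ be $U_j^\circ I(|U_j^\circ|\le1)$ minus its mean. Integrating (13) gives

$$
E|U_j-U_j^\circ|+E|U_j-U_j^\circ|^2+E|U_j|^d\le C\varepsilon/K. \tag{14}
$$

We also have

$$
EU_jU_j^T=K^{-1}\{\Sigma+O(M^{-\zeta})\},\qquad |EU_jU_{j-1}^T|+E|U_j|^3\le CM^{-\zeta}/K. \tag{15}
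$$

The second-moment bounds follow from (11), the sentence after it, and (14). For the third moment, use $E|U_j|^3\le C\{xE|U_j^\circ|^2+\operatorname{pr}(|U_j^\circ|>x)\}$ with $x=M^{-\zeta}$, and (13) with $i=8$.

*Step 2: expansion for smooth functions.* Put $S_j=U_1+\cdots+U_j$, with $U_j=S_j=0$ for $j\le0$. Let $\|f\|_j$ be the largest supremum norm of the derivatives of $f$ of orders $0,\ldots,j$. Write

$$
\mathcal L=\tfrac12\partial^T\Sigma\partial,\qquad \Pi_uf(x)=Ef(x+\sqrt u\,\Sigma^{1/2}Z),\qquad \Delta_vf(x)=f(x+v)-f(x).
$$

Call a differential operator *small* if it has constant coefficients of size $O(M^{-\zeta})$, no terms of order 0 or 1, and order bounded in terms of $(p,r)$. The letter $\mathcal S$, with or without subscripts, denotes a small operator that does not depend on $f$ and may change between occurrences.

Let $D_l=\Delta_{U_j}\cdots\Delta_{U_{j-l+1}}$. Since $D_lf(S_{j-l})=D_lf(S_{j-l-1})+D_{l+1}f(S_{j-l-1})$, we have

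$$
f(S_j)-f(S_{j-1})=\sum_{l=1}^{d-1}D_lf(S_{j-l-1})+D_df(S_{j-d}).
$$

The last term has mean $O(\varepsilon K^{-1}\|f\|_d)$, by Hölder's inequality and (14). In the $l$th term, either $S_{j-l-1}=0$ or a whole piece separates $S_{j-l-1}$ from the variables in $D_l$. They may therefore be treated as independent at a cost $O\{\beta(m)\|f\|_0\}$.

For fixed $x$, Taylor's formula and (14) replace $ED_lf(x)$ by the part of order less than $d$ of

$$
E\prod_{i=0}^{l-1}\{\exp(U_{j-i}^T\partial)-1\}f(x),
$$

with error $O(\varepsilon K^{-1}\|f\|_d)$. By (15), $EU_j=0$ and $|U_j|\le2$, this part equals $K^{-1}(\mathcal L+\mathcal S)f(x)$ when $l=1$ and $K^{-1}\mathcal Sf(x)$ when $l\ge2$. Hence

$$
Ef(S_j)-Ef(S_{j-1})=K^{-1}E\mathcal Lf(S_{j-2})+K^{-1}\sum_{l=2}^dE\mathcal S_{jl}f(S_{j-l})+O(\varepsilon K^{-1}\|f\|_d).
$$

The same identity, applied to $\mathcal Lf$ at index $j-1$, lets us replace $S_{j-2}$ by $S_{j-1}$ in the first term on the right, because $K^{-1}\mathcal L^2$ is small. For $j=1$ no replacement is needed. Moreover, $\Pi_{1/K}f=(1+K^{-1}\mathcal L+K^{-1}\mathcal S)f+O(K^{-d}\|f\|_{2d})$. We arrive at

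$$
Ef(S_j)-E\Pi_{1/K}f(S_{j-1})=K^{-1}\sum_{l=1}^{d+1}E\mathcal S_{jl}f(S_{j-l})+O(\varepsilon K^{-1}\|f\|_{2d}).
$$

Apply this to $\Pi_{(i-j)/K}f$ and sum over $j\le i$:

$$
Ef(S_i)=\Pi_{i/K}f(0)+K^{-1}\sum_{j=1}^i\sum_{l=1}^{d+1}E\mathcal S_{jl}\Pi_{(i-j)/K}f(S_{j-l})+O(\varepsilon\|f\|_{2d}). \tag{16}
$$

We claim that for $h=0,1,\ldots,\lceil s/\zeta\rceil$ there is an integer $k_h$ such that, uniformly in $0\le i\le K$,

$$
Ef(S_i)=(1+\mathcal S_i)\Pi_{i/K}f(0)+O\{(M^{-h\zeta}+\varepsilon)\|f\|_{k_h}\}. \tag{17}
$$

This is trivial for $h=0$. Assume it for $h$ and apply it to each expectation on the right of (16). The factor $\mathcal S_{jl}$ improves the error by $M^{-\zeta}$. Each main term has the form $\mathcal S\Pi_{i/K-w}f(0)$ with $w=\min(j,l)/K$. Taylor's formula in $w$ gives

$$
\Pi_{u-w}f=\sum_{b<d}\frac{(-w\mathcal L)^b}{b!}\Pi_uf+O(w^d\|f\|_{2d}),
$$

which turns that term into $\mathcal S\Pi_{i/K}f(0)$ with an admissible error. A sum of $O(K)$ small operators divided by $K$ is small. This proves (17) for $h+1$.

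*Step 3: smoothing.* Write $F_\Omega(x)=EF(x+\Omega^{1/2}Z)$ and $\Omega_0=\Sigma+\tau^2I$. All derivatives of $f=F_{\tau^2I}$ are bounded uniformly over $|F|\le1$. By (14) and (17), with $i=K$ and $h=\lceil s/\zeta\rceil$,

$$
EF(Y)=(1+\mathcal S)F_{\Omega_0}(0)+O(\varepsilon). \tag{18}
$$

Write the second-order part of $\mathcal S$ as $\mathcal S_2=\frac12\partial^T(\Omega-\Omega_0)\partial$, which defines the symmetric matrix $\Omega$. Taylor's formula along the segment from $\Omega$ to $\Omega_0$ gives

$$
F_{\Omega_0}=\sum_{b\le h}(-\mathcal S_2)^bF_\Omega/b!+O(\varepsilon),
$$

and the same holds for derivatives. The operator $(1+\mathcal S)\sum_{b\le h}(-\mathcal S_2)^b/b!$ is the identity plus a small operator with no second-order term. Let $D\ge3$ bound its order.

Finally, $\partial^\nu F_\Omega(0)$ is a linear combination, with bounded coefficients, of the numbers $EF(LZ)\bar H_{\nu'}(Z)$ with $|\nu'|=|\nu|$. Replacing $F$ by $F\circ L^{-1}$ proves the lemma. $\square$

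In the next two lemmas, the limits are as $N\to\infty$ with $Y_i=Z_i$. We write

$$
G_0=N^{-1/2}\sum_iZ_i,\qquad G_\nu=N^{-1/2}\sum_i\bar H_\nu(Z_i),\qquad G=(G_\nu)_{\nu\in\mathcal I}.
$$

For one pseudo-observation, the monotonicity in part (i) below is due to Chen and Huang (2013).

**Lemma 2.** *(i) If the deviations $Y_i-\bar Y$ span $\mathbb R^q$, then $R(a)$ is finite and continuous in $a$. When $a$, the deviations and the direction of $\bar Y$ are fixed, $R(a)$ is nondecreasing in $|\bar Y|$, and strictly increasing where it is positive.*

*(ii) For $z\ge0$ and $|u|\le1/2$, let*

$$
\rho(z,u)=\sup_x\{(2x-x^2)z+2\log(1-uxz)\}.
$$

*Then $\sup_{|u|\le1/2}|R(Nu)-\rho(|G_0|^2,u)|\to0$ in probability. The function $\rho$ is continuous and strictly increasing in $z$, and*

$$
z+2\log(1-uz)\le\rho(z,u)\le(1-u)^2z. \tag{19}
$$

**Proof.** (i) A feasible $\lambda$ in (5) satisfies $\lambda^TY_i>-1$ and $\lambda^T\bar Y<1$. Hence $|\lambda^TY_i|\le2N$ for all $i\le N$, so $\lambda$ lies in a compact set that does not depend on $a$. The number $e^{R(a)/2}$ is the maximum over this set of $\prod_i(1+\lambda^TY_i)^+$, which is jointly continuous in $(\lambda,a)$.

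Write $\bar Y=\varrho e$ with $|e|=1$, and put $\lambda=v/\varrho$. The pseudo-observation terms in (5) are then free of $\varrho$. The remaining terms sum to

$$
\sum_{i\le N}\log\{1+v^Te+\varrho^{-1}v^T(Y_i-\bar Y)\}.
$$

For feasible $v\ne0$, averaging shows that $1+v^Te>0$. The sum is strictly concave in $\varrho^{-1}$ and has zero derivative at $\varrho^{-1}=0$. It therefore increases strictly with $\varrho$. Since $R(a)\ge0$, and the maximizer is nonzero when $R(a)>0$, the claim follows.

(ii) Put $\lambda=v/\sqrt N$. Uniformly over bounded $v$ and $|u|\le1/2$, the objective in (5) is

$$
2v^TG_0-|v|^2+2\log\{1-(u^++N^{-1})v^TG_0\}+2\log\{1+(u^-+N^{-1})v^TG_0\}+o_p(1).
$$

The two logarithmic terms sum to at most $-2uv^TG_0\le|v||G_0|$. On the sphere $|v|=3|G_0|+1$ the objective is therefore at most $-1+o_p(1)$. By concavity, the maximization may be restricted to the enclosed ball, both with and without the $o_p(1)$ term.

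As in (i), the maximum without that term is a continuous function of $(G_0,u,N^{-1})$. At $N^{-1}=0$ it is attained at a multiple of $G_0$ and equals $\rho(|G_0|^2,u)$. This proves the convergence and the continuity.

For $z>0$ we have $\rho(z,u)=\sup_y\{2y-y^2/z+2\log(1-uy)\}$. The derivative at $y=0$ is $2(1-u)>0$, so the maximizer is nonzero and $\rho$ is strictly increasing in $z$. The bounds (19) follow by taking $x=1$ and from $\log(1+y)\le y$. $\square$

**Lemma 3.** *Fix $D$, $k$, a cone $\mathcal K$ and $0\le c'<c$. Suppose the events $B_N$ differ from $\{G_0\in\mathcal K,\ |G_0|^2>c'\}$ by events of probability $o(1)$. Then there are $\mathbf t_N\to0$ such that $E_N=B_N\cap\{R(a_{\mathbf t_N})>c\}$ satisfies (10) for all large $N$. Moreover, $E_N$ differs from $\{G_0\in\mathcal K,\ |G_0|^2>c\}$ by an event of probability $o(1)$.*

**Proof.** By orthonormality, $(G_0,G)$ converges in distribution to $(Z,\Gamma)$, where $\Gamma$ is standard normal in $\mathbb R^{\mathcal I}$ and independent of $Z$.

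We first show that $\hat G-G\to0$ in probability. The standardized residuals are $BZ_i+v$, with $(B,v)=(I,0)+O_p(N^{-1/2})$. Expand

$$
\bar H_\nu(Bz+v)=\sum_{|\nu'|\le|\nu|}c_{\nu\nu'}(B,v)\bar H_{\nu'}(z).
$$

The coefficients are polynomials in $(B,v)$, and $c_{\nu\nu'}(I,0)=I(\nu=\nu')$. The gradient of $c_{\nu0}$ at $(I,0)$ has entries $E\partial_i\bar H_\nu(Z)$ and $EZ^{(j)}\partial_i\bar H_\nu(Z)$, where $Z^{(j)}$ is a coordinate of $Z$. These vanish because $|\nu|\ge3$. Thus $\sqrt Nc_{\nu0}(B,v)=o_p(1)$, and the assertion follows.

Next, regard (9) as a formal power series in $x$. By the law of large numbers, its logarithm is $x^TG-|x|^2/2+o_p(1)$, coefficient by coefficient. Hence $P_\omega-H_\omega(G)\to0$ in probability. Also, $N^{|\omega|/2}P_\omega/\omega!$ is a sum of at most $N^{|\omega|}/\omega!$ orthonormal terms. Therefore $EP_\omega^2\le\omega!$, and $EP_\omega=0$ for $\omega\ne0$.

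Restrict $\mathbf t$ to a closed ball about zero on which $\sup_x|u_{\mathbf t}(x)|\le1/2$. For $|\omega|\le k$, define

$$
\begin{aligned}
b(u)&=\operatorname{pr}\{Z\in\mathcal K,\ |Z|^2>c',\ \rho(|Z|^2,u)>c\},\\
\Phi_{N,\omega}(\mathbf t)&=E\big([I\{B_N,\ R(a_{\mathbf t})>c\}-b(0)]P_\omega\big),\\
\Phi_\omega(\mathbf t)&=E\big([b\{u_{\mathbf t}(\Gamma)\}-b(0)]H_\omega(\Gamma)\big).
\end{aligned}
$$

Since $\rho(z,0)=z$, the equations (10) are equivalent to $\Phi_N(\mathbf t)=0$.

Given the deviations and the direction of $\bar Z$, the level $a_{\mathbf t}$ is fixed and $|\bar Z|$ has a density. By Lemma 2(i), $\operatorname{pr}\{R(a_{\mathbf t})=c\}=0$. Dominated convergence now shows that $\Phi_N$ is continuous.

By Lemma 2(ii), $\operatorname{pr}[\rho\{|Z|^2,u_{\mathbf t}(\Gamma)\}=c]=0$. The limits above, Lemma 2(ii) and the bound on $EP_\omega^2$ then give $\Phi_N(\mathbf s_N)\to\Phi(\mathbf t)$ whenever $\mathbf s_N\to\mathbf t$. Thus $\Phi$ is continuous and $\Phi_N\to\Phi$ uniformly on the ball.

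By (19) and $c'<c$, we have $b(u)<b(0)$ for $u>0$ and $b(u)>b(0)$ for $u<0$. If $\mathbf t\ne0$, then $u_{\mathbf t}(\Gamma)\ne0$ almost surely. Consequently,

$$
\mathbf t^T\Phi(\mathbf t)=E\big([b\{u_{\mathbf t}(\Gamma)\}-b(0)]\,u_{\mathbf t}(\Gamma)\,(1+|\Gamma|^2)^k\big)<0.
$$

On any fixed small sphere about zero, it follows that $\mathbf t^T\Phi_N(\mathbf t)<0$ for large $N$. By Brouwer's theorem, $\Phi_N$ has a zero inside that sphere. A zero $\mathbf t_N$ of smallest norm therefore tends to zero. Lemma 2(ii) gives $R(a_{\mathbf t_N})-|G_0|^2\to0$ in probability, which proves the last assertion. $\square$

**Proof of Theorem 1.** Take $D$ and $\zeta$ from Lemma 1, and put $k=\lceil s/\zeta\rceil$. Under the normal model, $V-G_0\to0$ in probability. Thus Lemma 3 applies with $B_N=\{V\in\mathcal K\}$ and $c'=0$. We take $(\mathcal K,c)=(\mathbb R^q,c_\alpha)$ or $((0,\infty),z_\alpha^2)$. The resulting rejection event $E_N$ is invariant and has normal probability $\alpha$.

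*Coverage.* Fix $N$. The $Y_i$ are identically distributed, and their joint law is within $N\beta(\ell)=O(n^{-r})$ of the product law. By invariance, we may replace $Y_i$ by $L^{-1}Y_i$. Apply Lemma 1 to the $N$ factors one at a time, and use (9) with $x=\sqrt N\kappa$. This gives

$$
\operatorname{pr}\{(Y_1,\ldots,Y_N)\in E_N\}=\sum_{|\omega|\le N}\frac{(\sqrt N\kappa)^\omega}{\omega!}E\{I(E_N)P_\omega\}+O(n^{-s}).
$$

By (10), the terms with $1\le|\omega|\le k$ vanish. Those with $|\omega|>k$ are $O(M^{-(k+1)\zeta})=O(n^{-s})$. Hence, uniformly over $\mathcal P$,

$$
\operatorname{pr}\{(Y_1,\ldots,Y_N)\in E_N\}=\operatorname{pr}(Z\in\mathcal K,\ |Z|^2>c)+O(n^{-s}). \tag{20}
$$

The argument applies to any invariant event that satisfies (10).

*Efficiency.* We allow $J$ groups of $N$ blocks, so that the argument also serves for Theorem 2. For Theorem 1, $J=1$. Let $L_0$ be the Cholesky factor of $\Omega_0=\Sigma+\tau^2I$. Put $\bar G=(JN)^{-1/2}\sum_iL_0^{-1}Y_i$, summing over all blocks, and let $T^\circ$ be the benchmark rule applied to $\bar G$.

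Let $\eta$ be the probability that $T_n\ne T^\circ$ when the $Y_i$ are independent $N(0,\Omega_0)$. By invariance, $\eta$ does not depend on $\Sigma$. For Theorem 1, Lemma 3 shows that $\eta\to0$ as $N\to\infty$.

For the shifted data in (3), Lemma 1 shows that the blocks are within $o(1)$, in total variation, of independent $N(h\sqrt{M/n},\Omega_0)$ vectors. The likelihood ratio of this normal model with respect to the centered one has second moment at most $\exp(A/\delta^2)$. By the Cauchy–Schwarz inequality,

$$
\operatorname{pr}(T_n\ne T^\circ)\le\{\eta\exp(A/\delta^2)\}^{1/2}+o(1). \tag{21}
$$

The blocks omit a fraction $N^{-1}+o(1)$ of the sample, and $\tau^2=N^{-1}$. By (11), $E|\bar G-G^*|^2\le C/N+o(1)$, where $C$ may depend on $\delta$ but not on $J$ or $N$. Also, $\bar G$ is within $o(1)$ of a normal vector with identity covariance. It therefore lies within $N^{-1/4}$ of the boundary of the acceptance set with probability at most $CN^{-1/4}+o(1)$. Chebyshev's inequality gives

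$$
\operatorname{pr}(T^\circ\ne T_n^*)\le CN^{-1/4}+o(1). \tag{22}
$$

The bounds are uniform in $P$ and $|h|\le1/\delta$. Together they give (3) for large $N$. $\square$

**Proof of Theorem 2.** Apply Lemma 3 successively for $l=1,\ldots,l_0$, with $B_N=E_{\mathcal K,l-1}$, $c'=c_{l-1}$ and $c=c_l$. For large $N$, all the events in (7) with $l\ge1$ are then invariant and satisfy (10).

Define $\mathcal Q(z)=\sqrt{c_l}\,v_{\mathcal K}$ for $z\in\mathcal K$ and $c_l<|z|^2\le c_{l+1}$, where $c_{l_0+1}=\infty$. Let $\pi$ be the law of $\mathcal Q(Z)$, which is symmetric. By (20), each $W_j$ has law $\pi+\Delta$, where the signed measure $\Delta$ has total variation $O(n^{-s})$. The joint law of the $W_j$ is within $O(n^{-r})$ of $(\pi+\Delta)^{\otimes J}$.

*Coverage.* Let $\phi(w)=\operatorname{pr}\{\hat p>\alpha\mid(W_1,\ldots,W_J)=w\}$. If the $W_j$ are independent and symmetric, then $\hat p$ is uniform conditionally on their orbit under sign changes. Hence $E\phi=1-\alpha$.

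This remains true when one of them, say $W_1$, is not symmetric. Indeed, $\phi$ is even, so

$$
E\phi(W_1,W_2,\ldots,W_J)=E\phi(-W_1,-W_2,\ldots,-W_J)=E\phi(-W_1,W_2,\ldots,W_J),
$$

and $W_1$ may be symmetrized. Therefore the terms linear in $\Delta$ vanish in the expansion of $\int\phi\,d(\pi+\Delta)^{\otimes J}$. The coverage error is $O(n^{-2s})+O(n^{-r})=O(n^{-2s})$.

*Efficiency.* By (21) and (22), it suffices to choose $\mathcal Q$ and $J$ so that $\eta$ is as small as desired for all large $N$. Work in the centered normal model, and let $G_{0j}$ be the vector $G_0$ of group $j$. These vectors are independent and standard normal, and $\bar G=J^{-1/2}\sum_jG_{0j}$. For fixed $\mathcal Q$ and $J$, Lemma 3 shows that $W_j=\mathcal Q(G_{0j})$ for all $j$ with probability tending to one as $N\to\infty$. We may therefore take $W_j=\mathcal Q(G_{0j})$.

Let $J\to\infty$ while refining the partition and thresholds so that $E|\mathcal Q(Z)-Z|^2\to0$. For independent random signs $\sigma_j$, both $J^{-1/2}\sum(W_j-G_{0j})$ and $J^{-1/2}\sum\sigma_j(W_j-G_{0j})$ tend to zero in mean square. By Lindeberg's theorem, the conditional law of $J^{-1/2}\sum\sigma_jG_{0j}$ given the $G_{0j}$ converges to $N(0,I)$ in probability.

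Hence $\hat p-\{1-F_q(|\bar G|^2)\}\to0$ in probability, where $F_q$ is the $\chi_q^2$ distribution function. Thus $\operatorname{pr}\{I(\hat p>\alpha)\ne T^\circ\}\to0$. We first fix $\mathcal Q$ and $J$ to make this probability small, and then take $N$ large. $\square$

**Proof of Theorem 3.** As in Bahadur and Savage (1956), we move the mean by means of an event that is rarely observed. Here that event is a long excursion.

Fix $x>0$, to be chosen below, and put

$$
m=\lceil(x\sqrt n)^{p/(p+r)}\rceil,\qquad b=x\sqrt n/m\le m^{r/p},\qquad \lambda_n=\eta_0nm^{-r-1}\sim\eta_0x^{-\gamma}n^{-s},
$$

where $\eta_0\in(0,1)$ is a small constant. For $0\le\lambda\le\lambda_n$, let the $B_t$ be Bernoulli$(\lambda/n)$ and the $Z_t$ standard normal, all independent. With $e_1$ the first unit vector, let $P_\lambda$ be the law of

$$
g_t=Z_t+be_1\sum_{j=0}^{m-1}(\lambda/n-B_{t-j}).
$$

*The laws belong to $\mathcal P$.* The sequence is stationary and centered, and $\Sigma\ge I$. A binomial variable with mean $m\lambda/n\le\eta_0m^{-r}\le1$ has $p$th absolute central moment at most $C\eta_0m^{-r}$. Since $b^p\le m^r$,

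$$
(E|g_0|^p)^{1/p}\le(E|Z|^p)^{1/p}+(C\eta_0)^{1/p}\le A^{1/p}
$$

for small $\eta_0$.

We have $\beta(j)=0$ for $j\ge m$. For $j<m$, replace the variables $B_t$ with $-m<t\le0$ by independent copies in the definition of the future observations. This makes the future independent of the past and changes it with probability at most $2m\lambda/n$. Thus $\beta(j)\le2\eta_0m^{-r}\le Aj^{-r}$ for small $\eta_0$, and $P_\lambda\in\mathcal P$.

*Derivatives of the coverage.* The sample depends on a vector $B$ of $n+m-1\le2n$ Bernoulli variables. Let $w_\lambda(B)$ be its probability function. The product rule gives $\sum_B|\partial_\lambda^jw_\lambda(B)|\le4^j$.

Let $\pi_B(h)$ be the acceptance probability, given $B$, for the data

$$
Z_t+n^{-1/2}he_1-be_1\sum_{j=0}^{m-1}B_{t-j}.
$$

Differentiating the normal likelihood gives $|\pi_B^{(j)}(h)|\le\sqrt{j!}$ for all $B$ and $h$. Since $bm\lambda/n=x\lambda/\sqrt n$, the coverage is

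$$
F(\lambda)=E_{P_\lambda}T_n=\sum_Bw_\lambda(B)\pi_B(x\lambda).
$$

Uniformly on $[0,\lambda_n]$, we have $w_\lambda(0)\to1$ and $x\lambda\to0$. Therefore

$$
|F'(\lambda)-x\pi_0'(0)|\le4+o(1),\qquad |F''(\lambda)-x^2\pi_0''(0)|\le8x+16+o(1). \tag{23}
$$

*Use of efficiency.* Under $P_0$, the variable $G_1=e_1^TG^*$ is standard normal, and $\pi_0^{(j)}(0)=ET_nH_j(G_1)$. For the one-sided benchmark, $ET_n^*G_1$ is a negative constant. For the two-sided benchmark,

$$
ET_n^*(G_1^2-1)=q^{-1}E(|Z|^2-q)I(|Z|^2\le c_\alpha)
$$

is also a negative constant. By (3) with $h=0$ and the Cauchy–Schwarz inequality, there are $\delta_0>0$ and $\kappa>0$ such that, for large $n$, $|\pi_0'(0)|\ge\kappa$ in the one-sided case and $|\pi_0''(0)|\ge\kappa$ in the two-sided case.

Choose $x$ so that $\kappa x\ge6$ and $\kappa x^2\ge8x+18$. By (23), $|F'|\ge1$ on $[0,\lambda_n]$ in the one-sided case, and $|F''|\ge1$ there in the two-sided case. The mean value theorem gives, respectively,

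$$
2e_n(T)\ge|F(\lambda_n)-F(0)|\ge\lambda_n,\qquad 4e_n(T)\ge|F(\lambda_n)-2F(\lambda_n/2)+F(0)|\ge\lambda_n^2/4.
$$

This completes the proof. $\square$

**Proof of Corollary 1.** The exact orders follow from Theorems 1–3.

To remove the randomization, we extract fair bits from the data by the method of von Neumann (1951). Put $b=\lceil\log^2n\rceil$. Reserve the last $4b$ stretches of length $m=\lfloor n/(4b\log n)\rfloor$. Apply the randomized procedure to the preceding $n-o(n)$ observations, and let $\bar T$ be its conditional acceptance probability given these observations.

Up to a total variation error $O\{b\beta(m)\}=o(n^{-2s})$, the $2b$ even-numbered stretches are independent, identically distributed and independent of the preceding observations. Pair them, and compare the sums of their first coordinates within each pair. Lemma 1, with $\tau$ arbitrarily small, shows that the largest atom of such a sum tends to zero uniformly over $\mathcal P$. Hence, except with probability $O(e^{-cb})=o(n^{-2s})$ for some $c>0$, at least $b/2$ comparisons are not ties.

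Given the pattern of ties, the remaining comparisons are independent fair bits. Use the first $\lfloor b/2\rfloor$ of them as the binary digits of $\upsilon\in[0,1)$, and accept when $\upsilon<\bar T$. If there are too few bits, accept. The coverage changes by $o(n^{-2s})$.

The comparisons are unaffected by the shift in (3), so the joint law of the decision and the preceding observations changes by $o(1)$. By the argument for (22), the benchmarks for the shortened and full samples agree with probability $1-o(1)$. Thus $\delta$-efficiency is preserved.

For the last assertion, let $T^{(j)}$ be a nonrandomized $(1/j)$-efficient procedure with error at most $C_jn^{-s}$, or $C_jn^{-2s}$, for large $n$. Choose $n_j\uparrow\infty$ so that, for $n\ge n_j$, this bound holds, $b_n\ge C_j$, and the supremum in (3) with $\delta=1/j$ is at most $2/j$. Use $T^{(j)}$ for $n_j\le n<n_{j+1}$. $\square$

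**Proof of Theorem 4.** The stretches used by different $Y_i$ are separated by gaps of order $n$. For the coverage statements, it is therefore enough to prove the expansion of Lemma 1 for $Y=\sqrt M(\tilde\theta-\theta_0)+\tau\xi$, with a possibly larger $D$.

Let $\mathbf w=\sqrt M(\tilde\mu-\mu,\tilde\mu_0-\mu,\ldots,\tilde\mu_{k_0}-\mu)$, with first component $w$. By Lemma 1 and mixing, the law of $\mathbf w$ is within $O(M^{-s})$ of a product signed measure $\Lambda$. Each factor of $\Lambda$ has mass one and mean zero. The density of $\Lambda$ with respect to a centered normal law is one plus a polynomial with coefficients $O(M^{-\zeta})$.

Integrating $\tilde\theta$ over all factors except that of $\tilde\mu_0$ gives the Taylor polynomial of $\psi$ of degree $k_0$ about $\tilde\mu_0$, evaluated at $\mu$. Hence

$$
\int\sqrt M(\tilde\theta-\theta_0)\,d\Lambda=O(M^{-k_0/2}). \tag{24}
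$$

Expanding instead about $\mu$ gives

$$
\sqrt M(\tilde\theta-\theta_0)=\psi'(\mu)w+M^{-1/2}Q(\mathbf w)+O(M^{-k_0/2}|\mathbf w|^{k_0+1}), \tag{25}
$$

where $Q$ is a polynomial of degree at most $k_0$ with bounded coefficients.

For $f(y)=EF(y+\tau\xi)$, Taylor's formula yields

$$
\int f\{\sqrt M(\tilde\theta-\theta_0)\}\,d\Lambda=\sum_{|\nu|<k_0}\frac{M^{-|\nu|/2}}{\nu!}\int\partial^\nu f\{\psi'(\mu)w\}Q(\mathbf w)^\nu\,d\Lambda+O(M^{-k_0/2}).
$$

This holds uniformly over $|F|\le1$. It also holds for affine $F$, because the remainder involves only derivatives of $f$ of positive order.

Now $\partial^\nu f(y)=\tau^{-|\nu|}EF(y+\tau\xi)H_\nu(\xi)$. The sum is therefore the normal expectation of $F\{\psi'(\mu)w+\tau\xi\}$ times one plus a polynomial in $(\mathbf w,\xi)$ with coefficients $O(M^{-\zeta})$. Write the normal vector $\psi'(\mu)w+\tau\xi$ as $L_1Z$ and condition on it. The sum becomes

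$$
EF(L_1Z)\Big\{1+\sum_{|\nu|\le D_1}\kappa_\nu\bar H_\nu(Z)\Big\},\qquad \kappa_\nu=O(M^{-\zeta}),
$$

where $D_1$ depends only on $(p,r)$.

Taking $F$ affine and using (24) shows that $\kappa_\nu=O(M^{-k_0/2})=O(M^{-s})$ for $|\nu|\le1$. These terms can be dropped. What remains has the form (18), with $L_1L_1^T$ in place of $\Omega_0$, and Step 3 of Lemma 1 removes the second-order terms. This is the required expansion.

Finally, (25) shows that, uniformly,

$$
Y_i=M^{-1/2}\sum_{t\in\text{block }i}g_t+\tau\{\psi'(\mu)\xi_i'+\xi_i\}+o_p(1),
$$

where $\xi_i'$ is the normal vector used in $\tilde\mu$. Replacing $\theta_0$ by $\theta_0-n^{-1/2}h$ shifts each $Y_i$ by $h\sqrt{M/n}$. The proofs of (21) and (22) therefore apply, with $\Omega_0$ equal to the long-run covariance of $g_t$ plus $\tau^2\{\psi'(\mu)\psi'(\mu)^T+I\}$. $\square$
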